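\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Xb}{\overline X}
\newcommand{\Hb}{\overline H}
\newcommand{\Pb}{\overline P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cNb}{\overline{\mathcal N}}
\newcommand{\cI}{\mathcal I}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{Cones of Noether--Lefschetz divisors on toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

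\begin{document}

\begin{abstract}
Let $\Xb$ be a toroidal compactification of the moduli space of quasi-polarized K3 surfaces of degree $2d$. We decide, for every $d$ and every fan, whether the Noether--Lefschetz divisors generate a polyhedral cone on $\Xb$. Together with the boundary divisors they always do. On their own they never do, and the closure of their cone is polyhedral if and only if $\Xb$ has no boundary divisor of Type~III. We deduce a sharp quadratic inequality between the weight of a Borcherds product and its orders of vanishing at the boundary. The results extend to other orthogonal modular varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The effective divisors on a moduli space carry much of its birational geometry, and it is rarely known whether the cones they span are finitely generated. On the moduli space $\mathcal F_{2d}$ of quasi-polarized K3 surfaces of degree $2d$, the natural effective divisors are the Noether--Lefschetz divisors. They span the rational Picard group \cite{BLMM}, and Peterson \cite{Pe} asked whether the cone they generate is polyhedral. Bruinier and M\"oller \cite{BM} proved that it is. Generators were later computed in \cite{BBFW}, and analogous cones in codimension two were studied in \cite{Zu}.

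These results concern open moduli spaces. On a compact model, the class of a divisor also has boundary coefficients, which play the role of the slope on the moduli space of curves. For closures of Noether--Lefschetz divisors these coefficients were studied in \cite{Pe} and determined in general by Bruinier and Zemel \cite{BZ}; see also \cite{EGT} and the survey \cite{GT}. As far as we know, Peterson's question has not been answered on toroidal compactifications. In this paper we answer it on all of them.

We first fix some notation. Let $L=U\oplus U\oplus L_0$ be an even lattice of signature $(n,2)$, where $U$ is the hyperbolic plane. \textbf{We assume throughout that $n\ge7$.} Let $X$ be the modular variety attached to the stable orthogonal group of $L$. For $L_0=E_8\oplus E_8\oplus\langle2d\rangle$ we have $n=19$ and $X=\mathcal F_{2d}$. By a \emph{Noether--Lefschetz divisor} we mean an irreducible component of a Heegner divisor of $X$.

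Let $\Xb$ be a toroidal compactification of $X$. We denote its group of Weil divisor classes by $\Cl(\Xb)$ and the Hodge class by $\lambda$. There is one boundary divisor \emph{of Type~II} for every one-dimensional cusp, and one \emph{of Type~III} for every orbit of non-isotropic rays of the fan. Every $X$ has toroidal compactifications with divisors of Type~III, and also one without.

\begin{defi}
The \emph{Noether--Lefschetz cone} $\cN\subset\Cl(\Xb)\otimes\RR$ is the convex cone generated by the closures of the Noether--Lefschetz divisors. The \emph{extended Noether--Lefschetz cone} $\cN^\partial$ is generated by $\cN$ and the boundary divisors.
\end{defi}

\begin{thm}\label{thm:main}
Let $\Xb$ be any toroidal compactification of $X$.
\begin{enumerate}[label=(\roman*)]
\item The cone $\cN^\partial$ is rational and polyhedral.
\item The cone $\cN$ is not closed. Its closure is $\cNb=\cN+\RR_{\ge0}\lambda$, and $\lambda\notin\cN$.
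\item If $\Xb$ has a divisor of Type~III, then infinitely many extremal rays of $\cNb$ are generated by Noether--Lefschetz divisors.
\item If $\Xb$ has no divisor of Type~III and $n$ is odd, then $\cNb$ is rational and polyhedral.
\end{enumerate}
\end{thm}

\begin{cor}
For every $d\ge1$, the closure of the Noether--Lefschetz cone of a toroidal compactification of $\mathcal F_{2d}$ is polyhedral if and only if all rays of the fan are isotropic.
\end{cor}

The parity assumption in (iv) cannot be dropped: in Section~\ref{sec:example} we show that the conclusion fails for $L_0=D_8$.

The cone $\cN$ controls the boundary behavior of modular forms whose zeros lie on Heegner divisors, such as Borcherds products. For these forms, the estimates behind (iii) give the following.

\begin{thm}\label{thm:orders}
Let $B$ be a divisor of Type~III, and let $B_J$ run through the divisors of Type~II. There is a constant $C$ such that
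\[
\ord_B(\Psi)^2\le C\,k\sum_J\ord_{B_J}(\Psi)
\]
for every non-zero holomorphic modular form $\Psi$, of any weight $k$, whose divisor on $X$ is supported on Heegner divisors. There is a sequence of such forms for which $\ord_B(\Psi)/k\to0$ and the two sides have the same order of magnitude.
\end{thm}

The main tool is the modularity theorem of \cite{BZ}, which gives coordinates on $\Cl(\Xb)\otimes\RR$ in terms of Fourier coefficients and lattice sums. For a Noether--Lefschetz divisor of index $m$, these coordinates live on four scales:
\[
\underbrace{m^{n/2}}_{\text{Hodge class}},\qquad
\underbrace{m^{(n-1)/2}}_{\text{Type III}},\qquad
\underbrace{m^{(n-2)/2}}_{\text{Type II}},\qquad
\underbrace{m^{(n+2)/4}}_{\text{cusp forms}}.
\]
As in \cite{BM}, the rays of the divisors therefore accumulate only towards $\RR_{\ge0}\lambda$. This ray is interior in $\cN^\partial$, but it is extremal in $\cNb$, so we have to understand from which directions it is approached. Parts (i)--(iii) follow from a comparison of the scales and are proved in Sections~\ref{sec:ray} and~\ref{sec:III}.

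Part (iv), proved in Section~\ref{sec:II}, is harder. The directions of approach are given by $p$-adic representation densities, and there may be infinitely many of them, including limits as $m\to0$ in $\QQ_p$. Limits of this kind also occur in codimension two \cite[\S3.2]{Zu}. We control them by showing that in odd dimension the densities approach their limit from both sides.

\section{Background on cones}\label{sec:cones}

In this section we collect three elementary lemmas. All cones are convex and lie in finite-dimensional real vector spaces. A cone is \emph{polyhedral} if it is finitely generated, and \emph{rational} if it is generated by rational vectors. We use the following consequence of the separation theorem.
\begin{itemize}
\item[$(*)$] A point $v$ in the closure of a cone $\mathcal C$ lies in the relative interior of $\mathcal C$ if and only if every linear form that is non-negative on $\mathcal C$ and zero at $v$ vanishes on $\mathcal C$.
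\end{itemize}

For a single limit ray, the next criterion is the argument of \cite{BM}. The idea of attaching a separate subcone to each limit ray is taken from \cite[\S7]{Zu}.

\begin{lemma}\label{lem:criterion}
Let $(g_i)_{i\in\cI}$ be a countable family of non-zero vectors. Suppose that every sequence of distinct indices has a subsequence with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The rays $\RR_{\ge0}g_i$ converge along it to a ray $\RR_{\ge0}v$.
\item It is contained in a set $\cI'\subseteq\cI$ such that $v$ lies in the relative interior of the cone generated by $(g_i)_{i\in\cI'}$.
\end{enumerate}
Then the cone generated by all $g_i$ is generated by finitely many of them.
\end{lemma}

\begin{proof}
Suppose not, and identify $\cI$ with $\mathbb N$. We may choose $i_1<i_2<\cdots$ such that $g_{i_j}$ is not in the cone generated by $g_1,\dots,g_j$. Pass to a subsequence as in the statement, and let $Y$ be the span of $(g_i)_{i\in\cI'}$. By (b), the cone generated by these vectors contains a simplex that is a neighborhood of $v$ in $Y$. The vertices of the simplex are non-negative combinations of finitely many $g_i$. By (a), the cone generated by the latter contains almost all terms of the subsequence. This is a contradiction.
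\end{proof}

\begin{lemma}\label{lem:linear}
Let $\mathcal C$ be a polyhedral cone and let $\ell_1,\ell_2$ be linear forms. If $\ell_1\ge0$ on $\mathcal C$ and $\ell_2=0$ on $\mathcal C\cap\ker\ell_1$, then $\ell_2\le C\ell_1$ on $\mathcal C$ for some constant $C$.
\end{lemma}

\begin{proof}
It suffices to choose $C$ so that the inequality holds on a finite set of generators.
\end{proof}

Consider a series $\sum_{m>0}a(m)e^{2\pi im\tau}$, with rational exponents of bounded denominator, which converges on the upper half-plane. We call it \emph{cuspidal} if it tends to $0$ whenever $\tau$ tends vertically to a rational number. Cusp forms and their derivatives are cuspidal. Cuspidal series form a vector space, which is stable under $\tau\mapsto r^2\tau$ for positive integers $r$ and under rational translations. Hence it is also stable under restricting $m$ to an arithmetic progression. The following is a variant of \cite[Proposition~3.3]{BM}.

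\begin{lemma}\label{lem:cuspidal}
A cuspidal series with non-negative coefficients is zero.
\end{lemma}

\begin{proof}
Its value at $\tau=iy$ is non-negative, does not decrease as $y\downarrow0$, and tends to $0$.
\end{proof}

\section{Heegner divisors on toroidal compactifications}\label{sec:heegner}

In this section we recall the results of \cite{BZ} and use them to define coordinates on the class group of $\Xb$.

\subsection{Heegner divisors}
Let $V=L\otimes\QQ$, with quadratic form $Q(x)=(x,x)/2$, and let $A=L^\vee/L$. Let $\mathcal D$ be the Hermitian domain of $V$, and let $\Gamma$ be the group of isometries of $L$ that preserve $\mathcal D$ and act trivially on $A$. Thus $X=\Gamma\backslash\mathcal D$. We identify a $\Gamma$-invariant divisor on $\mathcal D$ with the $\QQ$-divisor on $X$ that pulls back to it.

An \emph{index} is a pair $(m,\gamma)$ with $\gamma\in A$ and $0<m\in Q(\gamma)+\ZZ$. Functions of indices are extended by zero to all other pairs. The Heegner divisor of index $(m,\gamma)$ is
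\[
H(m,\gamma)=\sum_{x\in\gamma+L,\ Q(x)=m}x^\perp .
\]
Let $P(m,\gamma)$ be the part of this sum over the vectors that are primitive in $L^\vee$. Such vectors exist because $U\subset L$, and they form a single $\Gamma$-orbit by Eichler's criterion \cite[Proposition~3.3]{GHS}. Hence, up to positive factors, the $P(m,\gamma)$ are exactly the Noether--Lefschetz divisors.

For a function $a$ on indices we put
\[
(T_ra)(m,\gamma)=\sum_{\nu\in A,\ r\nu=\gamma}a(m/r^2,\nu),\qquad
a^\pr=\sum_{r\ge1}\mu(r)T_ra=\prod_p(1-T_p)\,a,
\]
where $\mu$ is the M\"obius function. Note that $T_rT_{r'}=T_{rr'}$. Since $H=\sum_rT_rP$, we have $P=H^\pr$. If $a=O(m^\alpha)$ with $\alpha>1/2$, then $a^\pr=O(m^\alpha)$. All implied constants may depend on $\Xb$.

\subsection{Boundary multiplicities}
For an isotropic line or plane $J\subset V$, let $V_J=J^\perp/J$, and let $[\gamma]_J$ be the image of $(\gamma+L)\cap J^\perp$ in $V_J$. This set is either empty or a coset of the lattice $[0]_J$.

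The compactification $\Xb$ is defined by an admissible fan on a cone of negative vectors in $V_I\otimes\RR$, for each $\Gamma$-orbit of isotropic lines $I$; see \cite{AMRT}. The Epstein--Penner decomposition \cite{EP} is a fan with only isotropic rays. Non-isotropic rays can be added by subdivision.

The divisors $B_J$ of Type~II are indexed by the orbits of isotropic planes $J$. The divisors $B_\omega$ of Type~III are indexed by the orbits of primitive generators $\omega\in V_I$ of non-isotropic rays. We normalize $B_\omega$ as the $\QQ$-divisor that pulls back to the reduced toric divisor, and we write $|\omega|=\sqrt{-(\omega,\omega)}$. Given positive constants $a_J$ and $a_I$, define
\begin{align}
w_J(m,\gamma)&=a_J\,m\cdot\#\{y\in[\gamma]_J:Q(y)=m\},\label{eq:wJ}\\
w_\omega(m,\gamma)&=a_I\,|\omega|\sqrt m\sum_{y\in[\gamma]_I,\ Q(y)=m}\rho\Big(\frac{(y,\omega)}{|\omega|\sqrt m}\Big),\label{eq:wo}
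\end{align}
where
\[
\rho(t)=\int_{|t|}^\infty(s-|t|)\,(1+s^2/2)^{-(n+1)/2}\,ds\ \asymp\ (1+t^2)^{-(n-1)/2}.
\]
We write $w_B$ for the function attached to a boundary divisor $B$ of either type. It is non-negative and not identically zero. Closures in $\Xb$ are denoted by a bar.

\begin{thm}[Bruinier--Zemel \cite{BZ}]\label{thm:BZ}
For suitable positive constants $a_J$ and $a_I$, the series
\[
-\lambda\,\mathfrak e_0+\sum_{(m,\gamma)}\Big(\Hb(m,\gamma)+\sum_Bw_B(m,\gamma)B\Big)e^{2\pi im\tau}\mathfrak e_\gamma
\]
is a holomorphic modular form of weight $1+n/2$ for the Weil representation of $L$, with coefficients in $\Cl(\Xb)\otimes\RR$.
\end{thm}

We make two comments on this formulation. First, the case of arbitrary $\Xb$ follows from the smooth case. One passes to a neat normal subgroup of $\Gamma$ and a smooth projective refinement of the fan, pushes forward, and divides by the degree.

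Second, the multiplicity along $B_\omega$ is defined in \cite{BZ} as a constant times $|\omega|\Phi(\omega/|\omega|)$. Here $\Phi$ is the theta lift, for the lattice $[0]_I$, of a harmonic Poincar\'e series. Unfolding as in \cite[Theorem~2.14]{Br} writes this value of $\Phi$ as a constant times
\[
\sum_{y\in[\gamma]_I,\ Q(y)=m}\ \int_0^\infty\Big(\int_0^{4\pi ms}x^{n/2-1}e^{-x}\,dx\Big)e^{-2\pi s(y,\omega)^2/|\omega|^2}s^{-3/2}\,ds .
\]
Differentiating twice with respect to $(y,\omega)$ identifies each term with the corresponding term of \eqref{eq:wo}.

\subsection{Coordinates on the class group}
Let $\mathfrak e_0-\sum e(m,\gamma)e^{2\pi im\tau}\mathfrak e_\gamma$ be the Eisenstein series of weight $1+n/2$. Its coefficients are rational \cite{BK}. Choose a basis of cusp forms of this weight with rational coefficients $c_i(m,\gamma)$, as we may by \cite{McG}. By Theorem~\ref{thm:BZ} there are classes $\xi_i$ such that
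\begin{equation}\label{eq:class}
\Hb(m,\gamma)=e(m,\gamma)\lambda+\sum_ic_i(m,\gamma)\xi_i-\sum_Bw_B(m,\gamma)B .
\end{equation}
The same formula holds for $\Pb$, with coefficients $e^\pr$, $c_i^\pr$ and $w_B^\pr$.

The restrictions of $\lambda$ and the $\xi_i$ form a basis of $\Pic(X)\otimes\RR$. They are independent by Bruinier's converse theorem \cite[Theorem~5.12]{Br}, and they generate by \cite{BLMM}; see \cite[\S4]{BM}. The boundary divisors are independent as well, because every regular function on $X$ is constant. Hence $\lambda$, the $\xi_i$ and the $B$ form a basis of $\Cl(\Xb)\otimes\RR$.

For a class $D$, we write $e(D)$ for its coefficient of $\lambda$ and $w_B(D)$ for minus its coefficient of $B$. We put
\[
W(D)=\sum_Jw_J(D),
\]
where the sum is over the divisors of Type~II.

\section{The growth of the coordinates}\label{sec:growth}

This section provides the estimates behind the four scales of the introduction. For the cuspidal coordinates, Hecke's bound gives
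\begin{equation}\label{eq:hecke}
c_i(m,\gamma),\ c_i^\pr(m,\gamma)=O\big(m^{(n+2)/4}\big).
\end{equation}
Since $n\ge7$, we have $(n+2)/4<(n-2)/2$.

\subsection{Local densities}
Let $Y$ be a non-degenerate quadratic space over $\QQ_p$ of dimension at least $5$, with a Haar measure. For a Schwartz function $\varphi$ on $Y$, the push-forward of $\varphi(y)\,dy$ under $Q$ has a continuous density, which we denote by $\delta(t,\varphi)$.

The map $Q$ is a submersion away from the origin. Therefore $\delta(\cdot,\varphi)$ is locally constant on $\QQ_p^\times$, and on all of $\QQ_p$ if $\varphi(0)=0$. Moreover $\delta(t,\varphi)>0$ if $\varphi\ge0$ and $\varphi(y)>0$ for some $y\ne0$ with $Q(y)=t$. Fix a lattice $M\subset Y$ and put $\kappa(t)=\delta(t,\one_M)-\delta(0,\one_M)$. Since $\varphi-\varphi(0)\one_M$ vanishes at the origin, we obtain
\begin{equation}\label{eq:germ}
\delta(t,\varphi)=\delta(0,\varphi)+\varphi(0)\kappa(t)\qquad\text{for $t$ close to $0$.}
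\end{equation}
In particular, the germ of $\kappa$ at $0$ does not depend on $M$.

\begin{lemma}\label{lem:signs}
If $\dim Y$ is odd, then $\kappa$ takes both signs in every neighborhood of $0$.
\end{lemma}

\begin{proof}
Write $\dim Y=2s+3$ with $s\ge1$. Suppose first that $Y$ is split. We may take $M=U^{s+1}\oplus\ZZ_pz$ with $Q(z)=c\in\ZZ_p$. The density of $U^{s+1}$ at $t\in\ZZ_p$ is
\[
(1-p^{-s-1})\sum_{i=0}^{\ord_pt}p^{-is}=\frac{1-p^{-s-1}}{1-p^{-s}}\big(1-p^{-s}|t|^s\big).
\]
Hence, on $\ZZ_p$, the function $\kappa$ is a negative multiple of
\[
K(t)=\int_{\ZZ_p}\big(|t-cx^2|^s-|cx^2|^s\big)\,dx .
\]
For $t=cp^{2j+1}$ we have $|t-cx^2|=\max(|t|,|cx^2|)$, so $K(t)>0$.

For $t=cp^{2j}$ the integrand vanishes outside $p^j\ZZ_p$. After rescaling $x$, we see that $K(t)$ has the sign of
\[
\int_{\ZZ_p}|1-x^2|^s\,dx-\int_{\ZZ_p}|x|^{2s}\,dx .
\]
If $p$ is odd, the first integral is at most $1-2/p+2/p^2<1-1/p$, and the second exceeds $1-1/p$. If $p=2$, the first is at most $\frac12+2^{-1-3s}$, and the second exceeds $\frac12+2^{-2-2s}$. In both cases $K(t)<0$.

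Now let $Y$ be non-split, and let $Y'$ be the split space of the same dimension and discriminant. Fix a non-trivial character $\psi$ of $\QQ_p$. The Fourier transform of $\delta(\cdot,\one_M)$ is $b\mapsto\int_M\psi(bQ(y))\,dy$. For large $|b|$, this is a positive constant times $|b|^{-\dim Y/2}$ times the Weil index of $bQ$; see \cite{We64}. The Witt classes of $Y$ and $Y'$ differ by the anisotropic quaternary form, which is isometric to all its multiples and has Weil index $-1$. So a positive combination of the densities for $Y$ and $Y'$ has compactly supported Fourier transform, and is therefore locally constant. Near $0$, the function $\kappa$ of $Y$ is thus a negative multiple of that of $Y'$.
\end{proof}

\subsection{The Hodge class and the divisors of Type II}
Let $\varphi_p^\gamma$ be the characteristic function of $(\gamma+L_p)\setminus pL_p^\vee$.

\begin{lemma}\label{lem:eis}
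We have $e(m,\gamma)\asymp m^{n/2}$ and $e^\pr(m,\gamma)\asymp m^{n/2}$.
\end{lemma}

\begin{proof}
This is essentially in \cite{BM}; we recall the argument because we reuse it below. By \cite{BK}, the coefficient $e(m,\gamma)$ is a positive constant times $m^{n/2}\prod_p\delta(m,\varphi_p)$, where $\varphi=\otimes_p\varphi_p$ is the characteristic function of $\gamma+\widehat L$. The Euler product is bounded.

This expression does not change when $(m,\varphi)$ is replaced by $(r^2m,\varphi(\cdot/r))$. Therefore $T_r$ has the effect of replacing $\gamma+\widehat L$ by $(\gamma+\widehat L)\cap r\widehat L^\vee$, and $e^\pr$ is given by the same product with $\varphi_p=\varphi^\gamma_p$. The vectors whose component in $U\oplus U$ is primitive already contribute at least $1-p^{-2}$ to $\delta(m,\varphi_p^\gamma)$. This gives the lower bounds.
\end{proof}

Let $J$ be an isotropic plane. For a Schwartz function $\varphi$ on $V\otimes\QQ_p$, define a Schwartz function on $V_J\otimes\QQ_p$ by
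\[
\varphi_J(y)=\int_{J\otimes\QQ_p}\varphi(y+z)\,dz,
\]
where $(J\cap L)\otimes\ZZ_p$ has volume $1$. We use the same notation adelically. By Witt's theorem we may identify every $V_J$ with $L_0\otimes\QQ$, and we give $L_0\otimes\ZZ_p$ volume $1$.

Let $S$ be the set of primes dividing $2|A|$, and let $\ZZ_S=\prod_{p\in S}\ZZ_p$. We regard indices as points of the compact space
\[
\Omega=\{(t,\gamma):\gamma\in A,\ t\in Q(\gamma)+\ZZ_S\}\subset\Big(\prod_{p\in S}\QQ_p\Big)\times A .
\]

\begin{prop}\label{prop:typeII}
For every $J$ we have $w_J^\pr\ge0$ and
\begin{equation}\label{eq:typeII}
w_J^\pr(m,\gamma)=m^{(n-2)/2}\,\varepsilon(m)\,v_J(m,\gamma)+h_J^\pr(m,\gamma),
\end{equation}
where the terms have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The factor $\varepsilon(m)\asymp1$ is independent of $J$.
\item We have $v_J(t,\gamma)=b_J\prod_{p\in S}\delta\big(t_p,(\varphi_p^\gamma)_J\big)$ for a constant $b_J>0$. These continuous functions have no common zero on $\Omega$.
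\item For each $\gamma$, the series with coefficients $h_J(m,\gamma)$ is cuspidal, and $h_J=O(m^{(n+2)/4})$.
\end{enumerate}
Moreover $W(\Pb(m,\gamma))>0$ for every index, and $W(\Pb(m,\gamma))\asymp m^{(n-2)/2}$.
\end{prop}

\begin{proof}
Let $\varphi=\one_{\gamma+\widehat L}$. On $V_J$, the function $\varphi_J$ is the characteristic function of $[\gamma]_J$. The Siegel--Weil formula \cite{We65} for the definite space $V_J$, of dimension $n-2\ge5$, gives
\[
w_J(m,\gamma)=a_J\,m\sum_{y\in V_J,\ Q(y)=m}\varphi_J(y)
=b_J\,m^{(n-2)/2}\prod_p\delta\big(m,(\varphi_p)_J\big)+h_J(m,\gamma).
\]
Here $h_J(m,\gamma)/m$ is the $m$-th coefficient of a cusp form of weight $(n-2)/2$, which proves (c).

We have $(\varphi(\cdot/r))_J=r^{-2}\varphi_J(\cdot/r)$. Hence both the middle expression and the main term on the right are unchanged when $(m,\varphi)$ is replaced by $(r^2m,\varphi(\cdot/r))$. As in Lemma~\ref{lem:eis}, passing to primitive parts replaces each $\varphi_p$ by $\varphi_p^\gamma$. In particular
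\begin{equation}\label{eq:positive}
w_J^\pr(m,\gamma)=a_J\,m\sum_{y\in V_J,\ Q(y)=m}\ \prod_p(\varphi^\gamma_p)_J(y),
\end{equation}
where for each $y$ almost all factors equal $1$. This is non-negative. It is positive if $J^\perp$ contains a primitive vector $x\in\gamma+L$ with $Q(x)=m$. For any primitive $x$ of index $(m,\gamma)$, the space $x^\perp$ has signature $(n-1,2)$, so it contains a rational isotropic plane by Meyer's theorem. Thus $W(\Pb(m,\gamma))>0$.

For $p\notin S$ we have $(\varphi_p^\gamma)_J=\one_M-p^{-2}\one_{pM}$, with $M$ isometric to the self-dual lattice $L_0\otimes\ZZ_p$. The corresponding density is positive, independent of $J$, and equal to $1+O(p^{-2})$. Let $\varepsilon(m)$ be the product of these densities. This proves \eqref{eq:typeII} and (a).

Let $(t,\gamma)\in\Omega$. For $p\in S$, choose a primitive $x_p\in\gamma+L_p$ with $Q(x_p)=t_p$. Since $n\ge7$, the space $x_p^\perp$ contains an isotropic plane $J_p$ with $x_p\notin J_p$. By weak approximation for $\mathrm{SO}(V)$, there is a rational isotropic plane $J$ with $J\otimes\QQ_p=g_pJ_p$, for isometries $g_p$ as close to $1$ as we wish. The image of $g_px_p$ in $V_J\otimes\QQ_p$ is then a non-zero vector of norm $t_p$ at which $(\varphi_p^\gamma)_J$ is positive. Hence $v_J(t,\gamma)>0$, which proves (b).

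By compactness, $\sum_Jv_J$ is bounded above and below by positive constants on $\Omega$. The last assertion now follows from \eqref{eq:typeII}.
\end{proof}

\subsection{The divisors of Type III}

\begin{prop}\label{prop:typeIII}
For every $\omega$, both $w_\omega$ and $w_\omega^\pr$ are $O(m^{(n-1)/2})$. Furthermore $w_\omega(m,0)\gg m^{(n-1)/2}$ for infinitely many integers $m$.
\end{prop}

\begin{proof}
A vector $y$ in \eqref{eq:wo} is determined by $t=(y,\omega)/|\omega|$ and by its projection to $\omega^\perp$. The number $t$ lies in a fixed discrete subgroup of $\RR$. The projection has norm $m+t^2/2$ and lies in a fixed definite lattice of rank $n-1\ge5$, so there are $O((m+t^2)^{(n-3)/2})$ choices for it. For $T\ge0$, the terms with $|t|\ge T\sqrt m$ therefore contribute
\begin{equation}\label{eq:tail}
\ll\ m^{n/2}\sum_{|t|\ge T\sqrt m}\frac1{m+t^2}\ \ll\ \frac{m^{(n-1)/2}}{1+T}
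\end{equation}
to $w_\omega(m,\gamma)$. The choice $T=0$ gives the upper bounds.

For large $R$, the lattice $[0]_I$ contains $\gg R^{n/2}$ vectors with $R<Q(y)<2R$ and $|t|<\sqrt R$. Indeed, these conditions define the dilation by $\sqrt R$ of a non-empty bounded open set. Hence some integer $m\in(R,2R)$ is the norm of $\gg R^{n/2-1}$ such vectors. Each of them contributes $\gg\sqrt m$ to $w_\omega(m,0)$.
\end{proof}

\section{The accumulation ray and the extended cone}\label{sec:ray}

In this section we prove the first two parts of Theorem~\ref{thm:main}. By \eqref{eq:class} and the estimates of Section~\ref{sec:growth}, we have
\begin{equation}\label{eq:limit}
\frac{\Pb(m,\gamma)}{e^\pr(m,\gamma)}=\lambda+O(m^{-1/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
By \eqref{eq:limit} and Lemma~\ref{lem:criterion}, it suffices to show that $\lambda$ lies in the relative interior of $\cN^\partial$. We use $(*)$. Let $\ell$ be a linear form with $\ell\ge0$ on $\cN^\partial$ and $\ell(\lambda)=0$. By Theorem~\ref{thm:BZ}, the numbers
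\[
\ell(\Hb(m,\gamma))+\sum_Bw_B(m,\gamma)\,\ell(B)
\]
are the coefficients of a cusp form. Every summand is non-negative, so every summand vanishes by Lemma~\ref{lem:cuspidal}. Since no $w_B$ is identically zero, $\ell$ vanishes on all generators of $\cN^\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
By \eqref{eq:limit}, the classes $\Pb(m,\gamma)/e^\pr(m,\gamma)$ together with $\lambda$ form a compact subset of the hyperplane $e=1$. Its convex hull is compact, so $\cNb=\cN+\RR_{\ge0}\lambda$. By Proposition~\ref{prop:typeII}, the form $W$ is positive on $\cN\setminus\{0\}$, whereas $W(\lambda)=0$. Hence $\lambda\notin\cN$.
\end{proof}

The same argument shows that
\begin{equation}\label{eq:face}
W\ge0\ \text{ on }\cNb\qquad\text{and}\qquad\cNb\cap\ker W=\RR_{\ge0}\lambda .
\end{equation}

\section{Compactifications with a divisor of Type III}\label{sec:III}

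Throughout this section, $B_\omega$ is a boundary divisor of Type~III.

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Suppose that $\cNb$ is polyhedral. Since $w_\omega(\lambda)=0$, Lemma~\ref{lem:linear} and \eqref{eq:face} give $w_\omega\le CW$ on $\cNb$. However $W(\Hb(m,0))=O(m^{(n-2)/2})$, while $w_\omega(\Hb(m,0))\gg m^{(n-1)/2}$ for infinitely many $m$. So $\cNb$ is not polyhedral.

A cone over a compact convex set is generated by its extremal rays, hence $\cNb$ has infinitely many of them. By (ii), each one other than $\RR_{\ge0}\lambda$ is generated by a Noether--Lefschetz divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By Lemma~\ref{lem:eis} and Propositions~\ref{prop:typeII} and~\ref{prop:typeIII}, the inequality
\[
w_\omega(D)^2\le C\,e(D)\,W(D)
\]
holds for all $D=\Pb(m,\gamma)$ with a single constant $C$. By the Cauchy--Schwarz inequality it holds on $\cN$. We apply it to the closure of the divisor of $\Psi$, whose class is $k\lambda-\sum_B\ord_B(\Psi)B$. This proves the first assertion.

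By Lemma~\ref{lem:cuspidal}, no non-zero linear form is non-negative on all the rational vectors $(c_i(m,\gamma))_i$. So finitely many of these vectors generate the whole space as a cone. Using \eqref{eq:hecke}, we can therefore cancel the cuspidal coordinates of $H(m,0)$ by adding a non-negative rational combination of finitely many fixed Heegner divisors, with coefficients $O(m^{(n+2)/4})$. Let $D_m$ be the resulting divisor. Its class on $X$ is a rational multiple of $\lambda$, so a multiple of $D_m$ is the divisor of a holomorphic modular form. For large $m$ as in Proposition~\ref{prop:typeIII}, we have
\[
e(\overline D_m)\asymp m^{n/2},\qquad w_\omega(\overline D_m)\asymp m^{(n-1)/2},\qquad W(\overline D_m)\asymp m^{(n-2)/2}.
\]
This proves the second assertion.
\end{proof}

When there is only one zero-dimensional cusp, we can identify the direction from which the Heegner divisors approach $\lambda$. The next result applies to $\mathcal F_{2d}$ for squarefree $d$. It is not needed in the later sections.

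\begin{prop}\label{prop:direction}
Suppose that $L$ is a maximal even lattice. Then, as $m\to\infty$,
\[
\Hb(m,\gamma)=e(m,\gamma)\lambda-\beta(m,\gamma)\Big(\sum_\omega|\omega|B_\omega+o(1)\Big),
\qquad\text{with }\beta(m,\gamma)\asymp m^{(n-1)/2}.
\]
In particular, the limit direction is irrational unless all the numbers $(\omega,\omega)$ lie in the same square class.
\end{prop}

\begin{proof}
Since $A$ has no non-zero isotropic element, there is a single orbit of isotropic lines $I$, and $[\gamma]_I=\gamma+(U\oplus L_0)$. For a continuous compactly supported function $F$ on $V_I\otimes\RR$, the circle method gives
\[
\sum_{y\in[\gamma]_I,\ Q(y)=m}F(y/\sqrt m)=m^{n/2-1}\Big(\mathfrak S(m,\gamma)\int_{Q=1}F+o(1)\Big),
\]
where the integral is taken against an invariant measure; see \cite{Mal} and \cite[Theorem~4]{HB}. The singular series satisfies $\mathfrak S\asymp1$, because the lattice contains $U$ and has rank at least $5$.

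By \eqref{eq:tail}, the formula remains valid for $F(y)=\rho((y,\omega)/|\omega|)$. The integral of this function does not depend on $\omega$, since the orthogonal group of $V_I\otimes\RR$ is transitive on negative lines. Thus $w_\omega=\beta\cdot(|\omega|+o(1))$, with $\beta$ independent of $\omega$. The terms of \eqref{eq:class} involving $\xi_i$ and $B_J$ are $O(m^{(n-2)/2})$.
\end{proof}

\section{Compactifications without divisors of Type III}\label{sec:II}

In this section \textbf{we assume that $n$ is odd and that all boundary divisors are of Type~II}. We first study the image of $\cN$ modulo the Hodge class.

Let $u(m,\gamma)$ be the image of $\Pb(m,\gamma)$ in $(\Cl(\Xb)\otimes\RR)/\RR\lambda$. The form $W$ descends to this quotient and is positive on every $u(m,\gamma)$. By \eqref{eq:class} and Proposition~\ref{prop:typeII},
\begin{equation}\label{eq:u}
u(m,\gamma)=m^{(n-2)/2}\varepsilon(m)\,v(m,\gamma)+s^\pr(m,\gamma),
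\end{equation}
where
\[
v=-\sum_Jv_JB_J\qquad\text{and}\qquad s=\sum_ic_i\xi_i-\sum_Jh_JB_J .
\]
The function $v$ is continuous and nowhere zero on $\Omega$. The coordinates of $s$ are coefficients of cuspidal series, and $s^\pr=o(m^{(n-2)/2})$.

The group $\ZZ_S^\times$ acts on $\Omega$ by $a\cdot(t,\gamma)=(a^2t,a\gamma)$. The function $v$ is invariant under this action, because multiplication by a unit preserves Haar measures and carries $\varphi_p^\gamma$ to $\varphi_p^{a\gamma}$.

\begin{prop}\label{prop:interior}
Every point $(t^*,\gamma)\in\Omega$ has a neighborhood $\Omega'$ such that $v(t^*,\gamma)$ lies in the relative interior of the cone generated by the vectors $u(m,\gamma')$ with $(m,\gamma')\in\Omega'$.
\end{prop}

\begin{proof}
Let $S_0$ be the set of primes $p\in S$ with $t^*_p=0$. Choose a compact open neighborhood $\mathcal U=\prod_{p\in S}\mathcal U_p$ of $t^*$ in $Q(\gamma)+\ZZ_S$. We take it so small that, for every $J$, the density $\delta(\cdot,(\varphi_p^\gamma)_J)$ is constant on $\mathcal U_p$ if $p\notin S_0$, and is given on $\mathcal U_p$ by \eqref{eq:germ} if $p\in S_0$. The function $\kappa_p$ in \eqref{eq:germ} does not depend on $J$. Put
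\[
\Omega'=\ZZ_S^\times\cdot(\mathcal U\times\{\gamma\}).
\]
This set is compact and open. Let $\mathcal C$ be the cone in the statement.

Every $t\in\mathcal U$ is the limit of a sequence of numbers $m\in Q(\gamma)+\ZZ$ that tend to $+\infty$ in $\RR$. By \eqref{eq:u}, the vector $v(t,\gamma)$ therefore lies in the closure of $\mathcal C$. In view of $(*)$, we consider a linear form $\ell$ with $\ell\ge0$ on $\mathcal C$ and $\ell(v(t^*,\gamma))=0$. We show in two steps that $\ell$ vanishes on $\mathcal C$.

\textbf{First step: the main term.} The function $t\mapsto\ell(v(t,\gamma))$ is non-negative on $\mathcal U$. By the choice of $\mathcal U$ it has the form $G\big((\kappa_p(t_p))_{p\in S_0}\big)$, where $G$ is a polynomial of degree at most one in each variable and $G(0)=0$.

Since $n-2$ is odd, Lemma~\ref{lem:signs} shows that each $\kappa_p$ takes a positive and a negative value on $\mathcal U_p$. Hence $G$ is non-negative at the vertices of a box that contains $0$ in its interior. The number $G(0)$ is an average of the values at these vertices, with positive weights. So all these values vanish, and $G=0$. By invariance, $\ell\circ v=0$ on $\Omega'$.

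\textbf{Second step: the cuspidal term.} By the first step, $\ell\circ s^\pr=\ell\circ u\ge0$ on the indices in $\Omega'$. Define
\[
f=\sum_{r\text{ prime to }S}T_r(\ell\circ s^\pr)=\prod_{p\in S}(1-T_p)(\ell\circ s).
\]
An integer prime to $S$ is a unit of $\ZZ_S$, and $\Omega'$ is stable under $\ZZ_S^\times$. The first expression for $f$ therefore shows that
\begin{equation}\label{eq:sandwich}
f(m,\gamma')\ge\ell(u(m,\gamma'))\ge0\qquad\text{for every index }(m,\gamma')\in\Omega'.
\end{equation}
The second expression is a finite sum. It shows that $\sum_mf(m,\gamma')e^{2\pi im\tau}$ is cuspidal for each $\gamma'$. Since $\Omega'$ is compact and open, the condition $(m,\gamma')\in\Omega'$ restricts $m$ to finitely many residue classes modulo an integer. The series restricted by this condition is still cuspidal, and its coefficients are non-negative. By Lemma~\ref{lem:cuspidal} it is zero, so $\ell$ vanishes on $\mathcal C$ by \eqref{eq:sandwich}.
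\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iv)]
Along any sequence of distinct indices we have $m\to\infty$, and a subsequence converges to some $(t^*,\gamma)\in\Omega$. By \eqref{eq:u}, the corresponding rays converge to $\RR_{\ge0}v(t^*,\gamma)$. The subsequence eventually lies in the neighborhood $\Omega'$ of Proposition~\ref{prop:interior}. Lemma~\ref{lem:criterion} thus shows that the cone generated by all $u(m,\gamma)$ is generated by finitely many of them, say by the images $u_1,\dots,u_N$ of $\Pb_1,\dots,\Pb_N$.

Write $u(m,\gamma)=\sum_jx_ju_j$ with $x_j\ge0$. Applying $W$, we find $x_j=O(m^{(n-2)/2})$. In the class group we have
\[
\Pb(m,\gamma)=\sum_jx_j\Pb_j+\Big(e^\pr(m,\gamma)-\sum_jx_j\,e(\Pb_j)\Big)\lambda .
\]
By Lemma~\ref{lem:eis}, the coefficient of $\lambda$ is positive for all large $m$. Hence $\cNb$ is generated by $\lambda$, the $\Pb_j$, and finitely many further Noether--Lefschetz divisors.
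\end{proof}

\section{Further generalizations}

Suppose that a normal compactification $X'$ of $X$ is dominated by a toroidal one. Push-forward maps the extended Noether--Lefschetz cone onto its analogue for $X'$, so Theorem~\ref{thm:main}~(i) holds for $X'$ too. This covers the semitoroidal compactifications. In particular it covers the normalizations of the stable pair compactifications of $\mathcal F_{2d}$ attached to recognizable divisors \cite{AE}. Our proof of (iii) uses all divisors of Type~II, and does not apply when some of them are contracted.

Two questions are left open. We say nothing about the polyhedrality of the full effective cone of $\Xb$. We also do not classify the lattices with $n$ even for which the conclusion of (iv) holds. The next section shows that it can fail.

\section{An example in even dimension}\label{sec:example}

Let $L_0=D_8$, so that $n=10$. Up to sign, $L$ is the transcendental lattice of a K3 surface with Picard lattice $U\oplus D_8(-1)$.

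\begin{prop}
For $L_0=D_8$, the cone $\cNb$ is not polyhedral for any toroidal compactification.
\end{prop}

\begin{proof}
The group $A$ consists of $0$, the vector class $\gamma_0$, and the two spinor classes $\gamma_+$ and $\gamma_-$, which are isotropic. Let $f_1,f_1'$ and $f_2,f_2'$ be the standard bases of the two copies of $U$. Choose $y_\pm\in\gamma_\pm+D_8$ with $Q(y_\pm)=1$, and consider the isotropic planes
\[
J_0=\langle f_1,f_2\rangle,\qquad J_\pm=\langle f_1,\ y_\pm+f_2-f_2'\rangle .
\]
We have $[\gamma]_{J_0}=\gamma+D_8$. The set $[\gamma]_{J_\pm}$ is a lattice isometric to $E_8$ if $\gamma\in\{0,\gamma_\pm\}$, and is empty otherwise. Write $\widetilde w_0$ and $\widetilde w_\pm$ for the linear forms $w_J/a_J$ attached to these three planes.

Let $\mathcal C$ be the face $\cNb\cap\ker\widetilde w_-$. If $\gamma\in\{0,\gamma_-\}$, then $J_-^\perp$ contains vectors of $\gamma+L$ of every positive integral norm, and we can make them primitive by adding a multiple of $f_1$. By \eqref{eq:positive}, the form $\widetilde w_-$ is positive on the corresponding divisors. Hence $\mathcal C$ is generated by $\lambda$, the $\Pb(m,\gamma_0)$ and the $\Pb(m,\gamma_+)$.

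The coset $\gamma_0+D_8$ represents every positive $m\in\frac12+\ZZ$, so in the same way $\widetilde w_0>0$ on $\Pb(m,\gamma_0)$. On these divisors $\widetilde w_+=0$.

Now write $m=2^jm'$ with $m'$ odd. The numbers of vectors with $Q(y)=m$ in $\gamma_++D_8$ and in $E_8$ are $128\cdot8^j\sigma_3(m')$ and $240\,\sigma_3(2^j)\sigma_3(m')$, respectively. The equation $r\nu=\gamma_+$ forces $r$ to be odd and $\nu=\gamma_+$. On $\Pb(m,\gamma_+)$ we therefore have
\[
\widetilde w_0=128\cdot8^j\,\eta(m),\qquad\widetilde w_+=240\,\sigma_3(2^j)\,\eta(m),
\]
with the common factor $\eta(m)=\sum_{r^2\mid m'}\mu(r)\,(m/r^2)\,\sigma_3(m'/r^2)>0$.

The form $\ell=\widetilde w_0-\frac7{15}\widetilde w_+$ takes the value $16\,\eta(m)$ on $\Pb(m,\gamma_+)$. So $\ell$ is positive on all the above generators of $\mathcal C$ except $\lambda$, where both $\ell$ and $\widetilde w_+$ vanish. The ratio $\widetilde w_+/\ell=15\,\sigma_3(2^j)$ is unbounded. By Lemma~\ref{lem:linear}, the face $\mathcal C$ is not polyhedral, and hence neither is $\cNb$.
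\end{proof}

\end{document}
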